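\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\inter}{int}

\title{\textbf{Constructing Displacement Vectors\\ from Planar Lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fix a norm on $\R^2$ and let $(q_n,\vec p_n)$ be the best approximations of $\vec v\in\R^2\setminus\Q^2$. Agin constructed vectors $\vec v$ for which the length and direction of $\sqrt{q_{n+1}}\,(q_n\vec v-\vec p_n)$, and the congruence class of $q_n$, are controlled at every step. We give a short, self-contained proof of this theorem. The proof also yields the largest range of lengths for which the theorem holds.
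\end{abstract}

\section{Introduction}

Terms appear in bold where they are defined. Let $\norm{\cdot}$ be any norm on $\R^2$, and write $\langle\vec x\rangle:=\min_{\vec p\in\Z^2}\norm{\vec x-\vec p}$. The \textbf{best approximations sequence} of $\vec v\in\R^2\setminus\Q^2$ is the sequence $(q_n,\vec p_n)_{n=0}^\infty$ in $\N\times\Z^2$ given by
\[
q_0=1,\qquad q_{n+1}=\min\{q\in\N\mid\langle q\vec v\rangle<\langle q_n\vec v\rangle\},\qquad
\norm{q_n\vec v-\vec p_n}=\langle q_n\vec v\rangle .
\]
The \textbf{$n$th long displacement vector} is
\[
\vec\beta_n(\vec v):=\sqrt{q_{n+1}}\,(q_n\vec v-\vec p_n).
\]
We call $\vec v$ \textbf{badly approximable} if $\inf_{q\in\N}\sqrt q\,\langle q\vec v\rangle>0$, or equivalently if $\inf_n\sqrt{q_n}\,\langle q_n\vec v\rangle>0$. The \textbf{Dirichlet spectrum} is the set of values of $\limsup_n\norm{\vec\beta_n(\vec v)}$. The \textbf{limiting Dirichlet spectrum} is the set of values of $\lim_n\norm{\vec\beta_n(\vec v)}$, over those $\vec v$ for which the limit exists.

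\medskip
For the Euclidean norm, Akhunzhanov and Shatskov showed in \cite{AS} that every $\norm{\vec\beta_n(\vec v)}$ can be placed in its own prescribed subinterval of $[0,(4/3)^{1/4}]$. Akhunzhanov and Moshchevitin made the construction quantitative in \cite{AM}. In \cite{Ag}, Agin extended it to arbitrary norms and added control of directions and congruences. Later, Agin and Weiss proved in \cite{AW}, by a topological argument, that the Dirichlet spectrum is an interval for every norm. Their theorem concerns the upper limit and does not prescribe the individual vectors $\vec\beta_n(\vec v)$.

\medskip
The lengths allowed in \cite{Ag} are those in $[0,M_{\norm{\cdot}}]$, where
\[
M_{\norm{\cdot}}=\Big(\frac{4ac}{4D^2-1}\Big)^{1/4}
\]
and $a,c>0$, $D\geq1$ are the best parameters for which
\[
\sqrt{au_1^2+cu_2^2}\leq\norm{\vec u}\leq D\sqrt{au_1^2+cu_2^2}\qquad\text{for all }\vec u\in\R^2.
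\]
We work instead with \textbf{the least diameter of a triangle of area $1/2$},
\begin{equation}\label{eq:M}
M^*:=\min\big\{\max(\norm{\vec x},\norm{\vec y},\norm{\vec x-\vec y})\ \big|\ |\det(\vec x,\vec y)|=1\big\}.
\end{equation}
The minimum exists by compactness. For any $a,c,D$ as above,
\begin{equation}\label{eq:compare}
M^*\geq\Big(\frac{4ac}{3}\Big)^{1/4}\geq\Big(\frac{4ac}{4D^2-1}\Big)^{1/4}.
\end{equation}
Indeed, $\mathrm{diag}(\sqrt a,\sqrt c)$ maps an extremal triangle to a triangle of area $\sqrt{ac}/2$ whose sides have Euclidean length at most $M^*$. One of its angles is at most $\pi/3$, so $\sqrt{ac}/2\leq\sqrt3\,(M^*)^2/4$.

\medskip
For $0\leq\theta<2\pi$ and $\delta>0$ put
\[
\Omega(\theta,\delta):=\{(r\cos\phi,r\sin\phi)\mid r\in\R,\ |\phi-\theta|\leq\delta\}.
\]
By (\ref{eq:compare}), the following statement contains the main theorem of \cite{Ag}, including all its explicit constants.

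\begin{Theorem}\label{thm1}
Fix a norm on $\R^2$ and the following data:
\begin{itemize}
\item numbers $0\leq\theta<2\pi$ and $\delta>0$;
\item closed non-degenerate intervals $I_n\subset[0,M^*]$, for $n\geq0$;
\item a modulus $m\in\N$ and residues $z_n$ modulo $m$, starting from $z_{-2}=z_{-1}=0$ and $z_0=1$, such that each $z_n$ with $n\geq1$ is congruent to $sz_{n-1}+iz_{n-2}\pm z_{n-3}$ for some $s,i\in\Z$.
\end{itemize}
Then continuum many $\vec v\in\R^2\setminus\Q^2$ satisfy, for every $n\geq0$:
\begin{enumerate}[(A)]
\item \underline{length:} $\norm{\vec\beta_n(\vec v)}\in I_n$;
\item \underline{direction:} $\vec\beta_n(\vec v)\in\Omega(\theta,\delta)$, and $\vec\beta_n(\vec v)$, $\vec\beta_{n+1}(\vec v)$ lie in opposite quadrants;
\item \underline{congruence:} $q_n\equiv z_n\pmod m$.
\end{enumerate}
In addition, these $\vec v$ are not badly approximable, and any three consecutive vectors $(q_n,\vec p_n)$ are a basis of $\Z^3$.
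\end{Theorem}

\noindent\textbf{Remark 1.} For no norm can $M^*$ be replaced by a larger number. We show this in Section 5, which plays no part in the proof of Theorem \ref{thm1}. Some values are
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
norm & $M_{\norm{\cdot}}$ of \cite{Ag} & $M^*$\\ \hline\hline
Euclidean & $(4/3)^{1/4}$ & $(4/3)^{1/4}$\\ \hline
maximum & $7^{-1/4}$ & $1$\\ \hline
$1$-norm & $\sqrt2\cdot7^{-1/4}$ & $\sqrt2$\\ \hline
\end{tabular}
\end{center}
In the first row the equilateral triangle is extremal. For the second, a triangle of diameter $d$ lies in a square of side $d$, so its area is at most $d^2/2$, and half of the square attains this. The third follows from the second by the map $\vec u\mapsto(u_1+u_2,u_1-u_2)$.

\medskip
\noindent\textbf{Remark 2.} The proof in \cite{Ag}, like those in \cite{AS,AM}, looks for the next best approximation by studying which elliptic cylinders in $\R^3$ avoid the integer points. It uses adapted coordinates, a region bounded by hyperbolas, a nonlinear change of parameters, and Kronecker's theorem. None of these is needed here. We choose one planar lattice and write down the next vector $(q,\vec p)$ explicitly, in (\ref{eq:w}), so that $\sqrt q\,(\Z^2+\Z\vec p/q)$ is close to that lattice.

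From \cite{AS,Ag} we keep the induction through consecutive bases of $\Z^3$. From \cite{Ag} we also keep the initial basis and the use of opposite directions to exclude the difference of two consecutive vectors. The lattices $\Z^2+\Z\vec p/q$ are the Farey lattices used by Cheung \cite{Ch}, and by Bugeaud, Cheung and Chevallier \cite{BCC}, who also combine them with nested balls. The idea of approximating a given lattice by rescaled lattices of this kind goes back to Davenport \cite{Da}; see also Aliev and Gruber \cite[Theorem 1.1]{AG}. Formula (\ref{eq:w}) achieves such an approximation while respecting the previous basis and the congruence. Lemma \ref{lem} is a variant of the classical description of planar critical lattices by inscribed hexagons \cite[Chapter V]{Ca}. The proof of Theorem \ref{thm1} does not rely on any result of these works.

\medskip
Taking $m=1$ and intervals $I_n$ which shrink to a point, we obtain:

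\begin{Corollary}
For every $r\in[0,M^*]$ there are continuum many $\vec v$ with $\norm{\vec\beta_n(\vec v)}\to r$. In particular, for the maximum norm the limiting Dirichlet spectrum is the whole interval $[0,1]$ allowed by Dirichlet's theorem. \qed
\end{Corollary}

\section{Reducing Theorem 1 to a single step}

Choose a unit vector $\vec u$ in the interior of $\Omega(\theta,\delta)$ and off the coordinate axes. Take $0<\eta\leq1/2$ so small that the open cone
\[
C:=\big\{\vec x\neq\vec0\ \big|\ \norm{\hat x-\vec u}<\eta\big\},\qquad \hat x:=\vec x/\norm{\vec x},
\]
lies in $\Omega(\theta,\delta)$ and in a single open quadrant. Put $C_n:=(-1)^nC$. Then
\begin{equation}\label{eq:cone}
\norm{\vec x+\vec y}>\norm{\vec x}\qquad\text{for all }\vec x,\vec y\in C_n,
\end{equation}
because $\vec x+\vec y=(\norm{\vec x}+\norm{\vec y})\,\hat x+\norm{\vec y}\,(\hat y-\hat x)$ and $\norm{\hat y-\hat x}<1$.

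\medskip
We shall construct vectors $\vec w_n=(q_n,\vec p_n)\in\Z^3$ for $n\geq-2$. Write
\[
\vec r_n(\vec x):=q_n\vec x-\vec p_n,\qquad\text{and}\qquad\vec v_n:=\vec p_n/q_n\quad(n\geq0).
\]
For $n\geq0$, call $(\vec w_{n-2},\vec w_{n-1},\vec w_n)$ \textbf{admissible} if it is a basis of $\Z^3$ and
\[
q_n>0,\qquad q_l\equiv z_l\pmod m\quad(n-2\leq l\leq n),\qquad\vec r_{n-1}(\vec v_n)\in C_{n-1}.
\]
Given $\vec w_n,\vec w_{n+1}$ with $0<q_n<q_{n+1}$, let $U_n$ be the set of $\vec x\in\R^2$ such that
\begin{enumerate}[(U1)]
\item $\sqrt{q_{n+1}}\,\norm{\vec r_n(\vec x)}\in\inter I_n$;
\item $\vec r_n(\vec x)\in C_n$;
\item $\norm{q\vec x-\vec p}>\norm{\vec r_n(\vec x)}$ for all $(q,\vec p)\in\Z^3$ with $0<q<q_{n+1}$, other than $\vec w_n$ and $\vec w_{n+1}-\vec w_n$.
\end{enumerate}
The set $U_n$ is open, since the minimum of the left-hand sides in (U3) is attained and is a $q_{n+1}$-Lipschitz function of $\vec x$.

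\begin{Theorem}\label{thm2}
Let $n\geq0$ and let $(\vec w_{n-2},\vec w_{n-1},\vec w_n)$ be admissible. There is $\vec w_{n+1}\in\Z^3$, with $q_{n+1}$ arbitrarily large and $\vec v_{n+1}$ arbitrarily close to $\vec v_n$, such that $(\vec w_{n-1},\vec w_n,\vec w_{n+1})$ is admissible and $\vec v_{n+1}\in U_n$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm1} assuming Theorem \ref{thm2}]
Pick a primitive integer vector $\vec p_{-1}$ in the open cone $C$, and complete it to a basis $\vec p_{-2},\vec p_{-1}$ of $\Z^2$. The triple
\[
\vec w_{-2}=(0,\vec p_{-2}),\qquad\vec w_{-1}=(0,\vec p_{-1}),\qquad\vec w_0=(1,\vec0)
\]
is admissible. Let $B_0$ be the closed unit ball around $\vec v_0=\vec0$. Suppose we have reached $\vec w_n$ and a closed ball $B_n$ of positive radius around $\vec v_n$. By Theorem \ref{thm2}, choose $\vec w_{n+1}$ with
\[
q_{n+1}>(n+1)\,q_n\qquad\text{and}\qquad\vec v_{n+1}\in U_n\cap\inter B_n .
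\]
Then choose a closed ball $B_{n+1}\subset U_n\cap B_n$ of positive radius around $\vec v_{n+1}$. Let $\vec v\in\bigcap_nB_n$, so that $\vec v\in U_n$ for every $n\geq0$.

By (U2), both $\vec r_n(\vec v)$ and $-\vec r_{n+1}(\vec v)$ lie in $C_n$. So (\ref{eq:cone}) gives
\[
\norm{\vec r_{n+1}(\vec v)-\vec r_n(\vec v)}>\norm{\vec r_n(\vec v)},
\]
which is the inequality of (U3) for the vector $\vec w_{n+1}-\vec w_n$. Hence, for every $n\geq0$, the vector $\vec w_n$ is the unique minimiser of $\norm{q\vec v-\vec p}$ among the integer vectors with $0<q<q_{n+1}$. These minima are positive, so $\vec v\notin\Q^2$. Applying the minimising property at $n+1$ gives $\norm{\vec r_{n+1}(\vec v)}<\norm{\vec r_n(\vec v)}$. Thus $(\vec w_n)_{n=0}^\infty$ is the best approximations sequence of $\vec v$.

Now (A) and (B) follow from (U1) and (U2), while (C) and the basis property follow from admissibility. The vector $\vec v$ is not badly approximable, because
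\[
\sqrt{q_n}\,\langle q_n\vec v\rangle=\sqrt{q_n/q_{n+1}}\;\norm{\vec\beta_n(\vec v)}\leq M^*/\sqrt{n+1}.
\]

Finally, at each step we may make two choices of $\vec w_{n+1}$ with different $q_{n+1}$. Both are primitive, so they give different points $\vec v_{n+1}$, and the two balls $B_{n+1}$ can be taken disjoint. Different sequences of choices then give different $\vec v$, so there are continuum many.
\end{proof}

\section{Proving Theorem 2 -- choosing a planar lattice}

Call a basis $(\vec b,\vec h)$ of $\R^2$ \textbf{good} if
\[
\norm{\lambda\vec b+\mu\vec h}>\norm{\vec b}\qquad\text{for all }\lambda,\mu\in\Z\text{ with }\mu\neq0.
\]
This is an open condition. Indeed, on a small neighbourhood of a given basis we have $\norm{\lambda\vec b+\mu\vec h}\geq\kappa(|\lambda|+|\mu|)$ with a fixed $\kappa>0$, so only finitely many of the inequalities can fail there.

\begin{Lemma}\label{lem}
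If $|\det(\vec b,\vec g)|=1$ and $\norm{\vec b}<M^*$, then $(\vec b,\vec g-\sigma\vec b)$ is good for some $\sigma\in\R$.
\end{Lemma}

\begin{proof}
The set $J:=\{\tau\in\R\mid\norm{\vec g-\tau\vec b}\leq\norm{\vec b}\}$ is compact and convex. It cannot contain both $\tau$ and $\tau+1$, since the triangle with vertices $\vec0$, $\vec g-\tau\vec b$, $\vec g-(\tau+1)\vec b$ would then have area $1/2$ and diameter less than $M^*$. So $J$ is empty or an interval of length less than $1$, and some coset $\sigma+\Z$ misses it.

Suppose that $\vec y=\lambda\vec b+\mu(\vec g-\sigma\vec b)$ satisfies $\norm{\vec y}\leq\norm{\vec b}$, with $\lambda,\mu\in\Z$ and $\mu\neq0$. By symmetry we may assume $\mu\geq1$. If $\mu=1$, then $\sigma-\lambda\in J$, against the choice of $\sigma$. If $\mu\geq2$, the two points $\vec y/\mu\pm\vec b/2$ of the line $\vec g+\R\vec b$ have norm at most $\norm{\vec b}$. They give two elements of $J$ at distance $1$, which is again impossible.
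\end{proof}

\section{Proving Theorem 2 -- choosing the vector \texorpdfstring{$\vec w_{n+1}$}{w(n+1)}}

Write $z_{n+1}\equiv s_0z_n+i_0z_{n-1}+\varepsilon z_{n-2}\pmod m$ with $\varepsilon=\pm1$, and put
\[
\vec e:=-\vec r_{n-1}(\vec v_n)\in C_n,\qquad\vec f:=-\varepsilon\,\vec r_{n-2}(\vec v_n).
\]
The linear map $(q,\vec p)\mapsto(q,\vec p-q\vec v_n)$ has determinant $1$ and sends
\begin{equation}\label{eq:shear}
\vec w_n\mapsto(q_n,\vec0),\qquad\vec w_{n-1}\mapsto(q_{n-1},\vec e),\qquad\varepsilon\vec w_{n-2}\mapsto(\varepsilon q_{n-2},\vec f).
\end{equation}
Hence $|\det(\vec e,\vec f)|=1/q_n$. Choose $t>0$ with $\norm{t\vec e}\in\inter I_n$, and put
\[
\vec b:=t\vec e,\qquad\vec g:=(q_n/t)\vec f.
\]
Then $|\det(\vec b,\vec g)|=1$ and $\norm{\vec b}<M^*$. Let $\sigma$ be given by Lemma \ref{lem}.

\medskip
Let $i\to+\infty$ through the integers congruent to $i_0$ modulo $m$. For each $i$ choose integers $j\equiv s_0$ and $k\equiv0\pmod m$ with
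\[
|j-\sigma i|\leq m,\qquad|k-q_nt^{-2}i|\leq m,
\]
and define
\begin{equation}\label{eq:w}
\vec w':=k\vec w_n+\vec w_{n-1},\qquad\vec w_{n+1}:=i\vec w'+j\vec w_n+\varepsilon\vec w_{n-2}.
\end{equation}
Then $q_{n+1}\equiv z_{n+1}\pmod m$, and both $(\vec w_{n-1},\vec w_n,\vec w_{n+1})$ and $(\vec w',\vec w_n,\vec w_{n+1})$ are bases of $\Z^3$. We show that this $\vec w_{n+1}$ works for all large $i$.

\medskip
\noindent\underline{\textbf{The limits.}} We have $q_{n+1}=q_nik+O(i)$, and (\ref{eq:shear}) gives $\vec p_{n+1}-q_{n+1}\vec v_n=i\vec e+\vec f$. Therefore
\[
\frac{\sqrt{q_{n+1}}}{i}\longrightarrow\frac{q_n}{t},\qquad\vec v_{n+1}-\vec v_n=\frac{i\vec e+\vec f}{q_{n+1}}\longrightarrow\vec0 .
\]
In particular $q_{n+1}\to\infty$. Consider the linear map
\[
\pi(q,\vec p):=\sqrt{q_{n+1}}\,(q\vec v_{n+1}-\vec p),
\]
which vanishes at $\vec w_{n+1}$. Put $\vec b_i:=\pi(\vec w_n)$ and $\vec h_i:=\pi(\vec w')$. Then
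\[
\vec b_i=\sqrt{q_{n+1}}\;q_n(\vec v_{n+1}-\vec v_n)=\frac{q_n(i\vec e+\vec f)}{\sqrt{q_{n+1}}}\longrightarrow t\vec e=\vec b .
\]
Applying $\pi$ to the formula for $\vec w_{n+1}$ in (\ref{eq:w}) and dividing by $i$, we get
\[
\vec h_i=-\varepsilon\,\frac{\sqrt{q_{n+1}}}{i}\;\vec r_{n-2}(\vec v_{n+1})-\frac ji\,\vec b_i\longrightarrow\vec g-\sigma\vec b .
\]
So for all large $i$ we have $q_{n+1}>q_n$, $\norm{\vec b_i}\in\inter I_n$ and $\vec b_i\in C_n$, and the basis $(\vec b_i,\vec h_i)$ is good.

\medskip
\noindent\underline{\textbf{Properties (U1) and (U2).}} These hold at $\vec v_{n+1}$ because $\vec b_i=\sqrt{q_{n+1}}\,\vec r_n(\vec v_{n+1})$. Property (U2) also completes the check that the new triple is admissible.

\medskip
\noindent\underline{\textbf{Property (U3).}} Let $(q,\vec p)\in\Z^3$ satisfy $0<q<q_{n+1}$ and $\norm{\pi(q,\vec p)}\leq\norm{\vec b_i}$. Write $(q,\vec p)=\lambda\vec w_n+\mu\vec w'+\nu\vec w_{n+1}$ with integer coefficients, so that $\pi(q,\vec p)=\lambda\vec b_i+\mu\vec h_i$. Since the basis is good, $\mu=0$, and then $|\lambda|\leq1$. The inequalities $0<\lambda q_n+\nu q_{n+1}<q_{n+1}$ leave only $(\lambda,\nu)=(1,0)$ and $(-1,1)$. These are the two excluded vectors $\vec w_n$ and $\vec w_{n+1}-\vec w_n$.

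\medskip
Thus $\vec v_{n+1}\in U_n$. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}. \qed

\section{Showing that the constant is best possible}

We use Mahler's compactness theorem \cite[Chapter V]{Ca}: a sequence of lattices of covolume $1$ in $\R^2$, whose non-zero points avoid a fixed neighbourhood of the origin, has a subsequence converging to a lattice of covolume $1$.

\begin{Proposition}
For every norm and every $M>M^*$, Theorem \ref{thm1} is false with $M$ in place of $M^*$.
\end{Proposition}

\begin{proof}
Let $\vec x,\vec y$ attain the minimum in (\ref{eq:M}). After translating the triangle and relabelling its vertices, we may assume $\norm{\vec x}=M^*$. Let $\theta$ be the argument of $\vec x$, let $m=1$, and let $I_n=[\ell,M]$ for all $n$, where $M^*<\ell<M$. Suppose that for each $N\in\N$ some $\vec v$ satisfies the conclusions of the theorem with $\delta=1/N$.

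As $\vec v$ is not badly approximable, there are arbitrarily large $n$ with $\sqrt{q_{n+1}}\,\norm{\vec r_{n+1}(\vec v)}<1/N$. Take one for which $\vec r_n(\vec v)$ is shorter than every non-zero vector of $\Z^2$. Since $\vec w_{n+1}$ is primitive, the lattice
\[
L_N:=\sqrt{q_{n+1}}\,(\Z^2+\Z\vec v_{n+1})
\]
has covolume $1$. Its points have the form $\sqrt{q_{n+1}}\,(q\vec v_{n+1}-\vec p)$ with $0\leq q<q_{n+1}$, and replacing $\vec v_{n+1}$ by $\vec v$ moves such a point by less than $1/N$. So $L_N$ has a point within $1/N$ of $\vec\beta_n(\vec v)$, and all its non-zero points have norm at least $\norm{\vec\beta_n(\vec v)}-1/N$.

Letting $N\to\infty$ along a subsequence, we obtain a lattice $L$ of covolume $1$ with a shortest non-zero vector $\vec b=\rho\vec x$, where $\rho\geq\ell/M^*>1$. Since $\vec b$ is primitive in $L$ and $|\det(\vec b,\rho^{-1}\vec y)|=1$, the lattice contains a non-zero point
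\[
\rho^{-1}\vec y-\tau\vec b=\rho^{-1}(\vec y-\tau\vec x)-\tau(\rho-\rho^{-1})\vec x\qquad\text{with }0\leq\tau<1.
\]
By convexity $\norm{\vec y-\tau\vec x}\leq M^*$. So this point has norm less than $\rho M^*=\norm{\vec b}$, a contradiction.
\end{proof}

\end{document}
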